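\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\yields}{\rightsquigarrow}

\title{The Independence of Plain and Prefix-Free Degrees of Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three ways of comparing reals by the complexity of their initial segments: $C$-reducibility, $K$-reducibility and $rK$-reducibility. The last implies the other two, and we show that there is no further relation among them, even on the Martin-L\"of random reals. The examples are images of random reals under measure-preserving maps computable from the halting problem. They are analyzed by means of randomness preservation, no randomness ex nihilo, and van Lambalgen's theorem.

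More precisely, any three preorders $P$, $Q$ and $R\subseteq P\cap Q$ on a countable set are realized simultaneously by $\leq_C$, $\leq_K$ and $\leq_{rK}$ on a family of random reals. This answers two questions recorded by Miller and Nies: $C$-reducibility does not imply $K$-reducibility, and the two differ on random reals. In particular, there are random reals with $X<_C Y$ and $Y<_K X$, and every countable partial order embeds into the $K$-degrees of the members of a single random $C$-degree. We also show that every 2-random $K$-degree contains infinitely many pairwise $C$-incomparable reals.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is twofold: (1) to determine how the orderings of reals by plain and by prefix-free initial segment complexity are related; and (2) to show that the necessary examples can be found among the Martin-L\"of random reals, by transporting randomness along measure-preserving maps.

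Downey, Hirschfeldt and LaForte \cite{DHL} proposed several measures of relative randomness, among them $\leq_C$, $\leq_K$ and the stronger relation $\leq_{rK}$. The resulting degrees were investigated by Miller and Yu \cite{MY08,MY11} and by Merkle and Stephan \cite{MS}. Recently Liu \cite{Liu} proved that there is no maximal $K$-degree and no maximal $C$-degree, and that the $K$-degree of a random real can be raised by a uniform procedure. Barmpalias and Liu \cite{BL} found a real that is $rK$-reducible to no random real, and Wang \cite{Wang} studied the existential theory of the $K$-degrees.

Less is known about how the orderings compare with each other. Solovay constructed a noncomputable real of least $K$-degree, while Chaitin showed that the least $C$-degree consists of the computable reals (see \cite{DH}). Hence $\leq_K$ does not imply $\leq_C$. The problem list of Miller and Nies \cite[Section 9]{MN} asks whether $\leq_C$ implies $\leq_K$, and whether the two relations differ on random reals. To our knowledge both questions have remained open.

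For finite strings, $C$ and $K$ are known to disagree. Muchnik showed that they can order two strings oppositely, by arbitrarily large margins \cite{MP}. Solovay found strings that are maximally complex for $C$ but not for $K$. Bauwens and Shen \cite{BS} derived this from G\'acs's theorem on the complexity of complexity \cite{Gacs}, and Bauwens \cite{Bau} found such strings among the prefixes of a 2-random real. To separate the reducibilities, however, one needs an inequality that holds with one constant at \emph{every} length, including all the lengths that follow a disagreement.

Our method for obtaining random examples comes from Culver and Porter \cite{CP}. They relate two classes of random objects by constructing a map that pushes one measure forward to the other. Randomness preservation and the no randomness ex nihilo principle then identify the image of the random points, and van Lambalgen's theorem takes care of auxiliary random input. Our maps cause certain short words to appear a little earlier in a real. The words are chosen to carry no information for one kind of complexity and much information for the other. Recognizing them requires the halting problem, so we use Chaitin's $\Omega$ as the auxiliary input. It allows each change to be undone from a longer initial segment, which prevents losses from accumulating.

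The paper is organized as follows. Section~\ref{sec-background} fixes notation and collects facts on Kolmogorov complexity. Section~\ref{sec-random} recalls the two transfer principles and the three reducibilities. In Section~\ref{sec-first} we give a short first application: every 2-random $K$-degree contains an infinite $\leq_C$-antichain. Section~\ref{sec-free} constructs the words just described, by a two-level refinement of G\'acs's theorem. In Section~\ref{sec-main} we prove the main result. It shows that any countable configuration of the three relations occurs among the random reals, provided that they are preorders and that $\leq_{rK}$ is contained in the other two.

\section{Background}\label{sec-background}

\subsection{Some notation}

Elements of $\cs$ are called \emph{reals}, and $\lambda$ is the Lebesgue measure on $\cs$. We write $\{0,1\}^n$ for the set of strings of length $n$, $\epsilon$ for the empty string, $xy$ for concatenation, and $X\uh n$ for the first $n$ bits of a real or string $X$. The bitwise sum modulo 2 is written $X+Y$. Logarithms are binary.

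For a string $y$, let $N(y)=2^a$, where $a$ is the number with binary expansion $1y$. Thus $y$ can be computed from any integer in the interval $[N(y),2N(y))$.

\subsection{Some Kolmogorov complexity}

Plain and prefix-free complexity are denoted by $C$ and $K$. They apply to strings, numbers and tuples. Constants hidden in $O(\cdot)$ are absolute unless we say otherwise. We write
\[
\tau\yields\sigma\qquad\text{for}\qquad K(\sigma\mid\tau)=O(1).
\]
This says that $\sigma$ can be computed from $\tau$ and a bounded number of advice bits. It implies $C(\sigma)\leq C(\tau)+O(1)$ and $K(\sigma)\leq K(\tau)+O(1)$.

We use the following standard facts, for which see \cite{DH} or \cite{Nies}.
\begin{itemize}
\item \emph{Symmetry of information:} $K(x,y)=K(x)+K(y\mid x,K(x))+O(1)$.
\item \emph{The Kraft--Chaitin theorem:} if a fixed algorithm, given $\rho$, enumerates requests $(x_i,l_i)$ with $\sum_i2^{-l_i}\leq1$, then $K(x_i\mid\rho)\leq l_i+O(1)$.
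\item A consequence of the coding theorem: $\sum_z2^{-K(x,z)}=O(2^{-K(x)})$.
\item If $C(B\uh n\mid n)$ is bounded, then $B$ is computable \cite{Lov}.
\item There is a noncomputable c.e.\ set $A$ that is \emph{low for $K$}, meaning that $K(x)-K^A(x)$ is bounded above.
\end{itemize}

\section{Randomness and relative randomness}\label{sec-random}

\subsection{Random reals}

Throughout, \emph{random} means Martin-L\"of random for $\lambda$, and \emph{2-random} means random relative to the halting problem $\emptyset'$. A real $X$ is random if and only if $K(X\uh n)-n$ is bounded below. A 2-random real belongs to no null $\Pi^0_1(\emptyset')$ class. Chaitin's $\Omega$ is random, is computable from $\emptyset'$, and computes $\emptyset'$ with a computable bound on the use.

We need the two transfer principles in the following relativized form.

\begin{theorem}[Randomness preservation and no randomness ex nihilo; see {\cite[Section 3]{CP}}]\label{thm-transfer}
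Let $\Phi\colon\cs\to\cs$ be total, computable from an oracle $A$, and $\lambda$-preserving.
\begin{enumerate}[(i)]
\item If $Z$ is random relative to $A$, then so is $\Phi(Z)$.
\item Every real that is random relative to $A$ equals $\Phi(Z)$ for some $Z$ that is random relative to $A$.
\end{enumerate}
\end{theorem}

\begin{theorem}[van Lambalgen \cite{vL}]\label{thm-vl}
The join $Z\oplus A$ is random if and only if $A$ is random and $Z$ is random relative to $A$.
\end{theorem}

\subsection{Three reducibilities}

\begin{definition}[\cite{DHL}]
Let $X$ and $Y$ be reals.
\begin{enumerate}[(i)]
\item $X\leq_CY$ if $C(X\uh n)-C(Y\uh n)$ is bounded above.
\item $X\leq_KY$ if $K(X\uh n)-K(Y\uh n)$ is bounded above.
\item $X\leq_{rK}Y$ if $K(X\uh n\mid Y\uh n)$ is bounded.
\end{enumerate}
\end{definition}

These are preorders, and the third implies the first two. The associated equivalences and strict orders are written $\equiv_C$, $<_C$, and so on.

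\section{A first application of randomness preservation}\label{sec-first}

We begin with the simplest measure-preserving maps, the translations. Merkle and Stephan \cite{MS} showed that the $K$-degree of a 2-random real is not contained in its Turing degree. We show that it is not contained in its $C$-degree either. The device of coding a prefix into a length goes back to Martin-L\"of's theorem on complexity oscillations; see also \cite{MY08}.

\begin{lemma}\label{lem-translate}
If $X$ is 2-random and $B\leq_T\emptyset'$ is noncomputable, then $X+B\not\leq_CX$.
\end{lemma}

\begin{proof}
If $|z|=N(y)$, then $z$ determines $y$, so $C(yz)\leq N(y)+O(1)$. Hence if $X+B\leq_CX$, then for some $c$ the real $X$ belongs to the $\Pi^0_1(\emptyset')$ class
\[
\mathcal P=\bigl\{Y:(\forall k)\ C\bigl((Y+B)\uh(k+N(Y\uh k))\bigr)\leq N(Y\uh k)+c\bigr\}.
\]
It suffices to show that $\mathcal P$ is null. For $\alpha\in\{0,1\}^k$, put
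\[
p(\alpha)=2^{-k}\sum_{y\in\{0,1\}^k}2^{-N(y)}\,\bigl|\{z\in\{0,1\}^{N(y)}:C((y+\alpha)z)\leq N(y)+c\}\bigr|.
\]
Translation permutes the strings $z$, so $\lambda(\mathcal P)\leq p(B\uh k)$. For fixed $y$, the map $(\alpha,z)\mapsto(y+\alpha)z$ is injective, and fewer than $2^{N(y)+c+1}$ strings have complexity at most $N(y)+c$. Therefore $\sum_{|\alpha|=k}p(\alpha)\leq2^{c+1}$.

Suppose that $\lambda(\mathcal P)>\delta$ for a rational $\delta>0$. The sets $\{\alpha\in\{0,1\}^k:p(\alpha)>\delta\}$ are uniformly c.e., have at most $2^{c+1}/\delta$ elements, and contain $B\uh k$. So $C(B\uh k\mid k)$ is bounded and $B$ is computable, a contradiction.
\end{proof}

\begin{theorem}\label{thm-2random}
The $K$-degree of every 2-random real contains infinitely many pairwise $\leq_C$-incomparable 2-random reals.
\end{theorem}

\begin{proof}
Let $X$ be 2-random, and let $A$ be noncomputable, c.e.\ and low for $K$. Put $A_i=\{\langle i,n\rangle:n\in A\}$ and $X_i=X+A_i$. By Theorem~\ref{thm-transfer}, each $X_i$ is 2-random. With oracle $A$, the strings $X\uh n$ and $X_i\uh n$ are computable from each other. Since $A$ is low for $K$, it follows that $X_i\equiv_KX$. For $i\neq j$, the real $X_j$ is the translate of $X_i$ by the noncomputable c.e.\ set $A_i+A_j$. Lemma~\ref{lem-translate} now gives $X_j\not\leq_CX_i$.
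\end{proof}

\section{Free words}\label{sec-free}

A shortest description of a string provides, besides the string, its own length. Anything that can be computed from these two data may be added at no cost. For plain complexity we round the length, so that this remains true after the string has been extended slightly.

\begin{definition}
Let $c$ be a constant, $x$ a string, and $v$ a string of length $\ell\geq1$.
\begin{enumerate}[(i)]
\item $v$ is \emph{$K$-free over $x$} with constant $c$ if $K(v\mid x,K(x))\leq c$.
\item $v$ is \emph{$C$-free over $x$} with constant $c$ if $K(v\mid x,\lfloor C(x)/\ell\rfloor)\leq c$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-free}
Let $|v|=\ell\geq1$ and $|\eta|\leq2\ell+1$. The following hold with error terms depending only on the constant of freeness.
\begin{enumerate}[(a)]
\item If $v$ is $K$-free over $x$, then $K(x,\eta,v)\leq K(x,\eta)+O(1)$.
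\item If $v$ is $C$-free over $x$, then $C(x,\eta,v)\leq C(x,\eta,\ell)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $K(\eta,v\mid x,K(x))\leq K(\eta\mid x,K(x))+O(1)$. Add $K(x)$ to both sides and apply symmetry of information.

For (b), let $p$ be a shortest plain description of $(x,\eta,\ell)$. Then $|p|=C(x)+O(\ell)$, so $\lfloor|p|/\ell\rfloor$ and $\lfloor C(x)/\ell\rfloor$ differ by $O(1)$. Hence $p\yields(x,\eta,v)$, and $C(x,\eta,v)\leq|p|+O(1)$.
\end{proof}

We want words that are free in one sense and expensive in the other. The next lemma lets us treat the two complexities separately. After $y$ is padded with $N(y)$ typical bits, it costs nothing for $C$, while it keeps its full cost for $K$.

\begin{lemma}\label{lem-pad}
Let $y,g,v$ be strings with $|g|\leq|y|$, and let $N=N(y)$. Each of the following holds for at least $7/8$ of the strings $z\in\{0,1\}^N$:
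\begin{enumerate}[(a)]
\item $C(y,z,g)=N+C(g\mid y)+O(1)$;
\item $K(y,z,g)=N+K(y,g)+O(1)$;
\item $C(v\mid y,z,g)\geq C(v\mid y,g)-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p$ be a shortest plain description of $g$ given $y$. Apart from finitely many pairs $(y,g)$, we have $|p|<N$. Then the length of $zp$ determines $y$ and $N$, so $zp$ describes $(y,z,g)$. This proves the upper bound for every $z$.

For an integer $a$, let $G_a$ be the set of all $g'$ such that $C(y,z,g')\leq N+a$ for more than $1/8$ of the $z\in\{0,1\}^N$. Counting descriptions gives $|G_a|<2^{a+4}$. The set $G_a$ can be enumerated from $y$ and $a$. Describe its elements by their positions in the enumeration, written with exactly $a+4$ bits. The length of such a description reveals $a$, so $C(g'\mid y)\leq a+c$ for all $g'\in G_a$, with $c$ absolute. Thus $g\notin G_a$ for $a=C(g\mid y)-c-1$, which is the lower bound.

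(b) The upper bound holds for every $z$, since $N$ is computable from $y$. The lower bound follows from $\sum_z2^{-K(y,z,g)}=O(2^{-K(y,g)})$ and Markov's inequality.

(c) Fewer than $2^{a+4}$ strings $v'$ satisfy $C(v'\mid y,z,g)\leq a$ for more than $1/8$ of the $z$. They can be enumerated from $y$, $g$ and $a$, and we conclude as in (a).
\end{proof}

G\'acs \cite{Gacs} showed that $K(u)$ can be hard to compute from $u$. We need more: the \emph{degree} of this difficulty must itself be hard to compute, even from $u$ and $K(u)$. The next two lemmas arrange this. Their proofs follow the style of the game proof of G\'acs's theorem in \cite{BS}.

Given a string $y$ and $d\geq1$, put $T=2^d$. The \emph{search for $(y,d)$} is the following procedure. It holds a pair of integers $(j,t)$, initially $(0,T)$, and enumerates upper bounds on conditional plain complexity.
\begin{itemize}
\item If it finds that $C(j\mid y,d)<dt$, it passes to $(j+1,T)$.
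\item Otherwise, if it finds that $C(t\mid y,j,d)<d$, it passes to $(j,t-1)$.
\end{itemize}

\begin{lemma}\label{lem-inner}
The search for $(y,d)$ always has $0\leq j<2^{dT}$ and $1\leq t\leq T$, and it changes its pair finitely often. Its final pair $(j,t)$ satisfies
\begin{enumerate}[(a)]
\item $C(j\mid y,d)=dt+O(1)$,
\item $dt-O(1)\leq K(j\mid y,d)\leq dt+d+O(1)$, and
\item $C(t\mid y,j,d)\geq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$, fewer than $T$ numbers $t$ satisfy $C(t\mid y,j,d)<d$. So the second coordinate never reaches $0$.

Let $J_t$ be the set of $j$ such that $(j,t)$ is held at some time. If $j\in J_t$ and the search later passes to $j+1$, then $C(j\mid y,d)<dt'$ for some $t'\leq t$. There are at most $2^{dt}-1$ such $j$, so $|J_t|\leq2^{dt}$. Taking $t=T$ gives the bound on $j$. No pair is held twice, so there is a final pair $(j,t)$.

Neither rule ever applies to the final pair. This gives (c) and the lower bounds in (a) and (b). Since $J_t$ can be enumerated from $y$, $d$ and $t$, we may describe $j$ by its position in $J_t$, written with exactly $dt$ bits. The length of this description reveals $t$, which proves (a). Prefixing it with a $d$-bit code for $t$ makes it self-delimiting, which proves (b).
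\end{proof}

\begin{lemma}\label{lem-outer}
Let $\rho$ be a string, $d\geq1$, $T=2^d$ and $s=2^{dT}+1$. There is $u\in\{0,1\}^s$ such that the final pair $(j,t)$ of the search for $(\rho u,d)$ satisfies
\[
K(u\mid\rho,d)=s-j+O(1)\qquad\text{and}\qquad K(u,j\mid\rho,d)=s-j+O(1).
\]
\end{lemma}

\begin{proof}
Given $\rho$ and $d$, try the strings $u\in\{0,1\}^s$ in lexicographic order. While trying $u$, run the search for $(\rho u,d)$. For each value $j$ taken by its first coordinate, request a description of $(u,j)$ of length $s-j$. If it is discovered that $K(u\mid\rho,d)\leq s-j-2$ for the current $j$, abandon $u$ and try the next string.

An abandoned $u$ has $K(u\mid\rho,d)\leq s-2$, so some $u$ is tried and never abandoned. The requests made for this $u$ have total weight less than $2^{2^{dT}-s}=1/2$. The requests made for a string $u'$ that is abandoned at the value $j$ have total weight less than
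\[
2^{j+1-s}\leq\tfrac12\,2^{-K(u'\mid\rho,d)}.
\]
So all the requests together have weight at most 1, and the Kraft--Chaitin theorem applies. For the string $u$ that is never abandoned and its final $j$, we obtain
\[
s-j-2<K(u\mid\rho,d)\leq K(u,j\mid\rho,d)+O(1)\leq s-j+O(1).\qedhere
\]
\end{proof}

\section{The three reducibilities on random reals}\label{sec-main}

For $S\subseteq\{0,1,2\}\times\omega$, write $S_a=\{e:(a,e)\in S\}$. In this section we prove the following.

\begin{theorem}\label{thm-main}
There are random reals $X_S$, indexed by the computable sets $S\subseteq\{0,1,2\}\times\omega$ and all of the same Turing degree, such that
\begin{enumerate}[(i)]
\item $X_S\leq_CX_{S'}$ if and only if $S_0\subseteq S'_0$;
\item $X_S\leq_KX_{S'}$ if and only if $S_1\subseteq S'_1$;
\item $X_S\leq_{rK}X_{S'}$ if and only if $S\subseteq S'$.
\end{enumerate}
\end{theorem}

The proof has three parts. We first describe a permutation of short blocks that can only bring information forward. We then show that free words of each kind occur at recognizable places in a suitable random real. Finally, we apply the permutation at the places selected by $S$.

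\subsection{Rotations}

Fix $\ell\geq1$ and let $w=10^\ell$. For $v\in\{0,1\}^\ell$ and $0\leq i\leq\ell$, let $v^{[i]}$ be the string of length $2\ell+1$ obtained by inserting $w$ after the first $i$ bits of $v$. Two distinct occurrences of $w$ cannot overlap, so $v^{[i]}$ contains exactly one. Hence $v^{[i]}$ determines both $i$ and $v$. We call $v$ its \emph{core}. The \emph{rotation} is the permutation of these strings given by
\[
v^{[i]}\mapsto v^{[i-1]}\quad(1\leq i\leq\ell),\qquad\qquad v^{[0]}=wv\ \mapsto\ vw=v^{[\ell]}.
\]
It does not change the core.

\begin{lemma}\label{lem-rotate}
Let $\eta$ have core $v$, let $\eta'$ be its rotation, and let $m\leq2\ell+1$. Then
\[
(\eta'\uh m,\ell)\yields\eta\uh m\qquad\text{and}\qquad(\eta\uh m,v)\yields\eta'\uh m.
\]
\end{lemma}

\begin{proof}
Let $\eta=v^{[i]}$. The advice tells us which of the cases below applies. If $i=0$, then $\eta\uh m$ is a prefix of $w(\eta'\uh m)$, and $\eta'=vw$ is computable from $v$.

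Suppose that $i\geq1$. If $m\leq i$, then $\eta\uh m$ and $\eta'\uh m$ differ at most in the last bit. If $m>i$, then $i$ can be computed from $\ell$ and either prefix. Indeed, the inserted word begins at the occurrence of $w$ if the prefix contains one, and at the last 1 otherwise. Now $\eta=\alpha bw\beta$ and $\eta'=\alpha wb\beta$, where $|\alpha|=i-1$ and $b$ is a bit. Given $b$, each prefix determines the other.
\end{proof}

\subsection{Free words in a random real}

We divide $\omega$ into consecutive intervals $[n_k,n_{k+1})$ for $k\geq1$, called \emph{stages}, with $n_1=0$. Fix a computable enumeration of the triples $(a,e,d)$ with $a\in\{0,1,2\}$, $e\geq0$ and $d\geq1$. Stage $k$ is \emph{labelled} by the $i$-th triple, where $2^i$ is the largest power of 2 dividing $k$. We call $a$ the \emph{type} of the stage. For each label, the sum of $1/k$ over the stages with that label diverges.

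Let stage $k$ have label $(a,e,d)$. Put $T=2^d$ and $s=2^{dT}+1$. Put $\ell=dT$ if $a=0$, and $\ell=d$ otherwise. We read any real as beginning with
\begin{equation}\label{eq-layout}
\pi\ h\ u\ z\ g\ \eta,\qquad\text{and we write}\quad y=\pi hu,\quad x=yzg.
\end{equation}
The lengths of these strings are as follows:
\begin{itemize}
\item $|\pi|=n_k$, \ $|h|=\lfloor\log k\rfloor+1$, \ $|u|=s$, \ and $|z|=N(y)$;
\item $|g|=0$ if $a=0$, and $|g|=dT$ otherwise;
\item $|\eta|=2\ell+1$.
\end{itemize}
We call $\eta$ the \emph{window} of stage $k$. Its position depends on $y$. Let $m_k$ be the largest possible length of the string \eqref{eq-layout}.

Since $\Omega$ computes $\emptyset'$ with computably bounded use, there is a computable function $f\geq1$ with the following property. From $m$ and $\Omega\uh f(m)$ one can compute the numbers
\[
K(v\mid x,K(x))\qquad\text{and}\qquad K(v\mid x,\lfloor C(x)/|v|\rfloor)
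\]
for all strings $x$ and $v\neq\epsilon$ of length at most $m$. Set $n_{k+1}=m_k+f(m_k)$. This completes the definition of the stages.

The layout is computable. In particular, a string whose length lies in stage $k$ determines $k$, the label of that stage, and its own decomposition according to \eqref{eq-layout}, as far as it extends. We use this without further mention to pass between concatenations and tuples, and to omit $d$ from conditions.

Call $\pi\in\{0,1\}^{n_k}$ \emph{regular} if $|K(\pi)-n_k|<k/2$. For a constant $c_0$, call a word $v\in\{0,1\}^\ell$ \emph{admissible}, respectively \emph{expensive}, over $x$ if it satisfies the condition in the following table. Freeness is meant with constant $c_0$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
type & admissible & expensive\\ \hline
0 & $K$-free & $C(xv)\geq C(x)+d-c_0$\\
1 & $C$-free & $K(xv)\geq K(x)+d-c_0$\\
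2 & $K$-free and $C$-free & $K(v\mid x)\geq d-c_0$
\end{tabular}
\end{center}
A stage is \emph{successful} if its window is $wv$, where $v$ is both admissible and expensive over $x$.

\begin{lemma}\label{lem-success}
There are a constant $c_0$ and numbers $\delta_d>0$ with the following property. If stage $k$ has label $(a,e,d)$ and $\pi\in\{0,1\}^{n_k}$ is regular, then the stage is successful for at least a fraction $\delta_d/k$ of the extensions of $\pi$ of length $m_k$.
\end{lemma}

\begin{proof}
Let $h$ be the binary code of $K(\pi)$ modulo $2^{|h|}$, and let $\rho=\pi h$. Since $2^{|h|}>k$ and $\pi$ is regular, $\rho$ and $(\pi,K(\pi))$ are computable from each other. By symmetry of information, for every finite object $\xi$,
\begin{equation}\label{eq-add}
K(\rho,\xi)=K(\pi)+K(\xi\mid\rho)+O(1).
\end{equation}
For types 0 and 1, choose $u$ by Lemma~\ref{lem-outer}. For type 2, choose $u\in\{0,1\}^s$ with $K(u\mid\rho)\geq s$, so that $K(u\mid\rho)=s+O(1)$. Put $y=\rho u$ and $N=N(y)$, and note that $K(\pi)$, $s$ and $N$ are computable from $y$.

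Let $(j,t)$ be the final pair of the search for $(y,d)$. We code $j$ by a string of length $dT$ and $t$ by a string of length $d$. Their total length is at most $s\leq|y|$, so Lemma~\ref{lem-pad} is available. In each case below we use three instances of that lemma. At least half of the strings $z\in\{0,1\}^N$ satisfy all three, and we let $z$ be any one of these.

\medskip
\noindent\emph{Type 0.} Here $x=yz$, and we take $v=j$. By Lemma~\ref{lem-pad}(b), equation \eqref{eq-add} and Lemma~\ref{lem-outer},
\[
K(x)=N+K(\pi)+s-j+O(1).
\]
Hence $(x,K(x))\yields v$. By Lemmas~\ref{lem-pad}(a) and~\ref{lem-inner}(a),
\[
C(x)=N+O(1)\qquad\text{and}\qquad C(xv)=N+dt+O(1).
\]
Since $t\geq1$, we get $C(xv)\geq C(x)+d-O(1)$.

\medskip
\noindent\emph{Type 1.} Take $g=j$ and $v=t$. By Lemmas~\ref{lem-pad}(a) and~\ref{lem-inner}(a),
\begin{equation}\label{eq-Cx}
C(x)=N+dt+O(1).
\end{equation}
Hence $(x,\lfloor C(x)/d\rfloor)\yields v$, and here $d=|v|$. By \eqref{eq-add} and Lemma~\ref{lem-outer}, we have $K(y,j)=K(\pi)+s-j+O(1)$, so $(y,j)\yields K(y,j)$. Symmetry of information and Lemma~\ref{lem-inner}(c) now give
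\[
K(y,j,t)=K(y,j)+K(t\mid y,j)+O(1)\geq K(y,j)+d-O(1).
\]
Applying Lemma~\ref{lem-pad}(b) to $j$ and to the concatenation of $j$ and $t$, we obtain $K(xv)\geq K(x)+d-O(1)$.

\medskip
\noindent\emph{Type 2.} Again take $g=j$ and $v=t$. Equation \eqref{eq-Cx} holds as before, so $(x,\lfloor C(x)/d\rfloor)\yields v$. This time $K(y)=K(\pi)+s+O(1)$, so $y\yields K(y)$. By Lemma~\ref{lem-pad}(b), symmetry of information and Lemma~\ref{lem-inner}(b),
\[
K(x)=N+K(y)+K(j\mid y)+O(1)=N+K(\pi)+s+dt+O(d).
\]
This determines $t$ up to $O(1)$, so $(x,K(x))\yields v$. Finally, Lemmas~\ref{lem-pad}(c) and~\ref{lem-inner}(c) give $K(v\mid x)\geq d-O(1)$.

\medskip
The layout does not depend on $c_0$, and neither do the error terms above. So we may choose $c_0$ large enough that $v$ is admissible and expensive in all three cases. The probability that an extension of $\pi$ has the chosen $h$, $u$ and $g$, a suitable $z$, and the window $wv$ is at least
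\[
\frac1{2k}\cdot2^{-s}\cdot\frac12\cdot2^{-dT}\cdot2^{-(2dT+1)},
\]
which has the form $\delta_d/k$.
\end{proof}

Fix this $c_0$. For a real $Z$, let $W(Z)$ be the real obtained by writing the bits of $\Omega$, in order, on the computable set $\bigcup_k[m_k,n_{k+1})$, and the bits of $Z$, in order, on its complement. If $Z$ is 2-random, then $Z\oplus\Omega$ is random by Theorem~\ref{thm-vl}. A computable permutation of coordinates takes $Z\oplus\Omega$ to $W(Z)$, so $W(Z)$ is random by Theorem~\ref{thm-transfer}.

\begin{lemma}\label{lem-often}
If $Z$ is 2-random, then $W(Z)$ has a successful stage with every label.
\end{lemma}

\begin{proof}
Since $W(Z)$ is random and $n_k$ is computable from $k$, there is a $c$ such that
\[
n_k-c\leq K(W(Z)\uh n_k)\leq n_k+2\log k+c
\]
for all $k$. So $W(Z)\uh n_k$ is regular for all $k$ from some $k_0$ on.

Fix a label. Let $\mathcal P$ be the class of reals $Z'$ such that, for every stage $k\geq k_0$ with that label, $W(Z')\uh n_k$ is regular and the stage is not successful in $W(Z')$. This is a $\Pi^0_1(\emptyset')$ class. The bits of $W(Z')$ in $[n_k,m_k)$ are bits of $Z'$ not used earlier. So Lemma~\ref{lem-success} bounds $\lambda(\mathcal P)$ by the product of the numbers $1-\delta_d/k$ over these stages, which is 0. Thus $Z\notin\mathcal P$, and one of these stages is successful in $W(Z)$.
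\end{proof}

\subsection{The construction}

The \emph{operation of stage $k$} acts on a real as follows. If the window of stage $k$ has the form $v^{[i]}$ with $v$ admissible over $x$, then it rotates the window. Otherwise it does nothing.

Let $S\subseteq\{0,1,2\}\times\omega$ be computable. Say that $S$ \emph{selects} a stage with label $(a,e,d)$ if $(a,e)\in S$. Let $X_S(Z)$ be the result of applying to $W(Z)$ the operations of all the stages selected by $S$. They are applied simultaneously: the positions of the windows and the admissibility of their cores are always determined from $W(Z)$. The bits of $\Omega$ are never altered, so
\[
X_S(Z)=W(\Phi_S(Z))
\]
for a map $\Phi_S\colon\cs\to\cs$.

\begin{lemma}\label{lem-random}
The map $\Phi_S$ permutes the 2-random reals. In particular, $X_S(Z)$ is random whenever $Z$ is 2-random.
\end{lemma}

\begin{proof}
The map is total and computable from $\emptyset'$. The operation of stage $k$ leaves $x$ fixed and permutes the possible contents of the window that follows $x$. So for each fixed $\pi$, it permutes the possible contents of $[n_k,m_k)$. By induction on $k$, the map $\Phi_S$ induces a permutation of the strings of length $\sum_{i\leq k}(m_i-n_i)$. It is therefore a $\lambda$-preserving bijection. By Theorem~\ref{thm-transfer}(i) it maps 2-random reals to 2-random reals, and by Theorem~\ref{thm-transfer}(ii) every 2-random real is obtained in this way.
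\end{proof}

From now on, fix a 2-random $Z$ and write $W=W(Z)$ and $X_S=X_S(Z)$. For $n_k\leq n<n_{k+1}$, let $\sigma_n=W\uh n$. Let $\sigma'_n$ be the first $n$ bits of the real obtained from $W$ by the operation of stage $k$ alone. The next lemma shows that the earlier stages have no effect on complexity.

\begin{lemma}\label{lem-decode}
Let $n_k\leq n<n_{k+1}$. Put $\tau_n=\sigma'_n$ if $S$ selects stage $k$, and $\tau_n=\sigma_n$ otherwise. Then $X_S\uh n$ and $\tau_n$ are computable from each other, by algorithms that depend only on $S$.
\end{lemma}

\begin{proof}
The two strings agree from position $n_k$ on, and $\tau_n\uh n_k=W\uh n_k$. So it suffices to pass between $X_S\uh n_k$ and $W\uh n_k$. We do this one stage at a time.

Suppose that $i<k$ and that the stages before $i$ have been treated, so that $W\uh n_i$ is known. Within stage $i$, the reals $W$ and $X_S$ agree outside the window. We can therefore read off the string $x$ of that stage for $W$, and locate the window. From either version of the window we can tell whether it has a core, and find the core if so. Both reals contain $\Omega\uh f(m_i)$ at known positions below $n_{i+1}$. Hence we can decide whether the core is admissible over $x$. If it is, and $S$ selects stage $i$, we apply the rotation or its inverse. Otherwise we copy the window.
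\end{proof}

\begin{lemma}\label{lem-compare}
Let $n_k\leq n<n_{k+1}$, and let stage $k$ have label $(a,e,d)$.
\begin{enumerate}[(a)]
\item $\sigma'_n\yields\sigma_n$.
\item If $a\neq0$, then $C(\sigma'_n)=C(\sigma_n)+O(1)$.
\item If $a\neq1$, then $K(\sigma'_n)=K(\sigma_n)+O(1)$.
\item Suppose that the stage is successful in $W$ and that $n=|x|+\ell$. Then, according as $a$ is $0$, $1$ or $2$, the quantity
\[
C(\sigma'_n)-C(\sigma_n),\qquad K(\sigma'_n)-K(\sigma_n)\qquad\text{or}\qquad K(\sigma'_n\mid\sigma_n)
\]
is at least $d-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) are trivial if $\sigma'_n=\sigma_n$. So assume that $n>|x|$ and that the window $\eta$ has an admissible core $v$. Either string determines $x$ and $\ell$, so Lemma~\ref{lem-rotate} gives (a), and also $(\sigma_n,v)\yields\sigma'_n$.

If $\sigma_n$ includes the whole window, then it determines $v$, and (b) and (c) follow. Otherwise $\sigma_n=x(\eta\uh m)$ for some $m$. When $a\neq0$, the word $v$ is $C$-free over $x$, so $C(\sigma_n,v)\leq C(\sigma_n)+O(1)$ by Lemma~\ref{lem-free}(b). Together with (a), this proves (b). When $a\neq1$, the word $v$ is $K$-free over $x$, and Lemma~\ref{lem-free}(a) proves (c) in the same way.

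In (d), the window $wv$ is rotated to $vw$. Thus $\sigma'_n=xv$, whereas $\sigma_n=x10^{\ell-1}$ is computable from $x$. The claim follows because $v$ is expensive over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The reals $X_S$ are random by Lemma~\ref{lem-random}, and Turing equivalent to $W$ by Lemma~\ref{lem-decode}. Fix $S$ and $S'$. By Lemma~\ref{lem-decode}, in comparing $X_S\uh n$ with $X_{S'}\uh n$ we may replace each by the corresponding $\sigma_n$ or $\sigma'_n$, with an error that depends only on $S$ and $S'$.

Suppose that $n$ lies in a stage with label $(a,e,d)$, where $(a,e)\notin S\setminus S'$. Then either the two replacements are equal, or the first is $\sigma_n$ and the second is $\sigma'_n$. By Lemma~\ref{lem-compare}(a), $K(X_S\uh n\mid X_{S'}\uh n)$ is bounded over all such $n$. So these lengths obstruct none of the three reductions. In particular, $S\subseteq S'$ implies $X_S\leq_{rK}X_{S'}$. At all the remaining lengths, $X_S\uh n$ is replaced by $\sigma'_n$ and $X_{S'}\uh n$ by $\sigma_n$.

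If $S_0\subseteq S'_0$, then none of the remaining lengths lies in a stage of type 0, and Lemma~\ref{lem-compare}(b) gives $X_S\leq_CX_{S'}$. Suppose instead that $e\in S_0\setminus S'_0$. By Lemma~\ref{lem-often}, for every $d$ there is a successful stage with label $(0,e,d)$. By Lemma~\ref{lem-compare}(d), the difference $C(X_S\uh n)-C(X_{S'}\uh n)$ is unbounded above. This proves (i). The same argument with type 1 and Lemma~\ref{lem-compare}(c) proves (ii).

Finally, suppose that $S\not\subseteq S'$. If $S_0\not\subseteq S'_0$ or $S_1\not\subseteq S'_1$, then $X_S\not\leq_{rK}X_{S'}$ by (i) or (ii). Otherwise there is some $e\in S_2\setminus S'_2$. The successful stages with labels $(2,e,d)$, for $d\geq1$, then show that $K(X_S\uh n\mid X_{S'}\uh n)$ is unbounded. This proves (iii).
\end{proof}

\subsection{Consequences}

We can now describe all the countable configurations of the three reducibilities.

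\begin{corollary}\label{cor-preorders}
Let $P$, $Q$ and $R$ be binary relations on a countable set $I$. The following are equivalent.
\begin{enumerate}[(i)]
\item $P$, $Q$ and $R$ are preorders, and $R\subseteq P\cap Q$.
\item There are random reals $(Y_i)_{i\in I}$ such that, for all $i,j\in I$,
\[
Y_i\leq_CY_j\iff iPj,\qquad Y_i\leq_KY_j\iff iQj,\qquad Y_i\leq_{rK}Y_j\iff iRj.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). For the converse, we use Mostowski's theorem \cite{Mos} that there is a computable partial order on $\omega$ into which every countable partial order embeds. Embed the quotient of $P$ into this order, and let $A_i$ be the set of numbers lying below or equal to the image of $i$. Each $A_i$ is computable, and $A_i\subseteq A_j$ if and only if $iPj$. Choose computable sets $B_i$ for $Q$ and $D_i$ for $R$ in the same way. Let $Y_i=X_S$, where $S_0=A_i$, $S_1=B_i$ and $S_2=D_i$. By Theorem~\ref{thm-main}, the three reducibilities induce $P$, $Q$ and $P\cap Q\cap R=R$.
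\end{proof}

The following special cases include the answers to both questions of Miller and Nies.

\begin{corollary}\hfill
\begin{enumerate}[(i)]
\item There are random reals $X$ and $Y$ with $X<_CY$ and $Y<_KX$. In particular, neither of $\leq_C$ and $\leq_K$ implies the other, even on the random reals.
\item Every countable partial order embeds into the $K$-degrees of the members of a single random $C$-degree. The same holds with $C$ and $K$ exchanged.
\item There are random reals $X$ and $Y$ with $X\equiv_CY$ and $X\equiv_KY$ that are $\leq_{rK}$-incomparable.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor-preorders} with $R$ the equality relation. For (i), let $P$ and $Q$ be the two linear orders of a two-element set. For (ii), let one of them be the given partial order and let the other be $I\times I$. For (iii), let both be $I\times I$.
\end{proof}

\begin{remark}
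The reals of Theorem~\ref{thm-main} compute $\emptyset'$, so they are not 2-random. Theorem~\ref{thm-2random} shows that $\leq_K$ does not imply $\leq_C$ on the 2-random reals. We do not know whether $\leq_C$ implies $\leq_K$ on that smaller class.
\end{remark}

\end{document}
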